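\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathrsfs}
\let\mathcal\mathscr

\newcommand{\del}{\partial}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\tZ}{\widetilde{Z}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\G}{\Gamma}
\newcommand{\T}{\Theta}
\newcommand{\eps}{\varepsilon}

\def\P{{\bf P}}
\def\C{{\bf C}}
\def\Q{{\bf Q}}
\def\R{{\bf R}}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theoremi}{Theorem}
\newtheorem{corollaryi}[theoremi]{Corollary}
\newtheorem{lemmai}[theoremi]{Lemma}
\newtheorem{propositioni}[theoremi]{Proposition}

\begin{document}

\title[Ampleness of intersections of translates of ample divisors]{Ampleness of intersections of translates of ample divisors in an arbitrary abelian variety}
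\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

A smooth complex projective variety with ample cotangent bundle is hyperbolic in several senses (see \cite{laz}, \S6.3):
\begin{itemize}
\item (geometric) each of its subvarieties is of general type;
\item (analytic) it contains no entire curve;
\item (arithmetic) when it is defined over a number field, Lang's conjecture predicts that it has finitely many rational points.
\end{itemize}
Most constructions of such varieties use general hypersurfaces of large degree. Let $L_1,\dots,L_c$ be very ample line bundles on an abelian variety $A$ of dimension $g\le 2c$. Debarre \cite{deamp} proved that general members of $|L_1^{e_1}|,\dots,|L_c^{e_c}|$ intersect in a variety with ample cotangent bundle, provided that $e_2,\dots,e_c$ exceed $g$ if $A$ is simple, and are large and divisible enough otherwise. Brotbek and Darondeau \cite{brd} and Xie \cite{xie} obtained the analogous theorem in projective space, again in large degree. In the smallest degree, Debarre and Izadi \cite{di} showed that two general translates of the theta divisor of a {\em general} principally polarized abelian fourfold meet in a surface with ample cotangent bundle.

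We prove that neither the abelian variety nor the divisors need to be general. It is enough to put the divisors in general position. We work over $\C$ and set $\dim\varnothing=-1$.

\begin{theoremi}\label{thm1}
Let $A$ be {\em any} abelian variety of dimension $g$ and let $D_1,\dots,D_c$, with $0<c<g$, be ample effective divisors on $A$ such that $\dim\Sing D_k\le c-2$ for all $k$. If $c\le g-3$, assume also that their classes in $\NS(A)\otimes\Q$ are proportional. For $a=(a_1,\dots,a_c)$ general in $A^c$, the variety
\[
X_a=(D_1+a_1)\cap\dots\cap(D_c+a_c)
\]
is smooth and its cotangent bundle is $\max(g-2c,0)$-ample. In particular, this bundle is ample when $c\ge g/2$.
\end{theoremi}

The hypothesis on the singular loci is equivalent to the smoothness of $X_a$, and the bound $\max(g-2c,0)$ is optimal (\S\ref{s1}). For theta divisors, we therefore get a complete answer.

\begin{corollaryi}\label{cor}
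Let $(A,\T)$ be a principally polarized abelian variety of dimension $g$, and let $0<c<g$. The intersection of $c$ general translates of $\T$ is smooth with ample cotangent bundle if and only if
\[
c\ge g/2\qquad\text{and}\qquad c\ge\dim\Sing\T+2.
\]
\end{corollaryi}

In dimension $4$, the singular locus of $\T$ is finite except for products and hyperelliptic Jacobians (\cite{bea}). The conclusion of \cite{di} thus holds for all other principally polarized fourfolds, and for these two families the surface is singular. In any dimension, the corollary applies to every smooth theta divisor with $c=\lceil g/2\rceil$, and to every nonhyperelliptic Jacobian of dimension $g\ge4$ with $c=g-2$.

We do not know whether the proportionality hypothesis can be dropped when $\dim X_a\ge3$; it is not needed in the large degree results of \cite{deamp}. Also, \cite{di} works over any algebraically closed field, whereas our proof requires characteristic zero.

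The proof follows the variational method of Clemens, Ein, and Voisin (\cite{cle}, \cite{ein}, \cite{voi}), in that a subvariety of a general $X_a$ acquires normal vector fields by moving with $a$. We use them to split each constant vector field into $c$ pieces. A pigeonhole argument then shows that a subvariety which violates the theorem cannot generate $A$ (Proposition \ref{orth}). This settles the case where $A$ is simple. The other abelian varieties are handled in \S\S\ref{s4}--\ref{s5}.

\section{The cotangent bundle of $X_a$}\label{s1}

All tangent spaces to $A$ are identified by translation with $V=T_{A,0}$, and $\P V$ is the space of lines in $V$. We write $V_B\subset V$ for the tangent space to an abelian subvariety $B$, and $\del^\perp\subset V^*$ for the annihilator of a vector $\del$. We set $n=g-c$.

By Kleiman's theorem \cite{kle}, general translates of given locally closed subvarieties of $A$ meet properly, and they meet transversally if they are smooth. Hence $X_a$ is smooth of dimension $n$, for $a$ general, when $\dim\Sing D_k\le c-2$ for all $k$. Conversely, a subvariety of dimension at least $c-1$ meets the intersection of any $c-1$ ample divisors, so this condition is also necessary.

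Let $X\subset A$ be smooth of dimension $n$. The surjection $V^*\otimes\cO_X\to\Omega_X$ defines a morphism
\[
\psi:\P(\Omega_X)\lra\P V
\]
whose fiber at $[\del]$ is $\{x\in X\mid\del\in T_{X,x}\}$. The bundle $\Omega_X$ is $m$-ample, in the sense of Sommese, if and only if all fibers of $\psi$ have dimension at most $m$ (\cite{deamp}, Proposition 1), and $0$-ample means ample. Since $\P(\Omega_X)$ has dimension $2n-1$, some fiber has dimension at least $2n-g=g-2c$. This proves the optimality assertions, and shows that Corollary \ref{cor} follows from Theorem \ref{thm1}.

\section{The divisor $D\cap\del D$}\label{s2}

Let $D$ be an ample effective divisor on $A$, let $L=\cO_A(D)$, and let $H$ be the associated positive definite Hermitian form on $V$, linear in the first variable. The divisor $D$ is defined by a canonical theta function $\theta$, which satisfies
\[
\theta(z+\lambda)=\chi(\lambda)\exp\bigl(\pi H(z,\lambda)+\tfrac{\pi}{2}H(\lambda,\lambda)\bigr)\theta(z)
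\]
for all periods $\lambda$, with $\chi$ a semicharacter (\cite{bl}, \S3.2). For $u\in V$, the derivative $u\theta$ restricts to a holomorphic section of $L\vert_D$. These sections define the differential
\[
d\theta:V\otimes\cO_D\lra L\vert_D,
\]
which is surjective exactly at the smooth points of $D$. For $\del\in V$ nonzero, $D\cap\del D$ denotes the zero scheme of $\del\theta$ on $D$.

We write $d''$ for the Dolbeault operator. For $u\in V$, let $\eps_u=H(u,dz)$. This is a constant $(0,1)$-form on $A$, and every such form is obtained in this way. The operator $\nabla_u=u-\pi H(u,z)$ acts on smooth sections of $L$, and $\nabla_u\theta=u\theta$ along $D$. From $d''\nabla_u=\nabla_ud''-\pi\eps_u$, we get
\begin{align}
d''\nabla_u\theta&=-\pi\,\eps_u\,\theta,\label{id1}\\
d''\nabla_u\nabla_v\theta&=-\pi\,(\eps_u\nabla_v\theta+\eps_v\nabla_u\theta).\label{id2}
\end{align}

\begin{lemmai}\label{exact}
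Let $f:\tZ\to D$ be a morphism from a smooth variety and let $u,v\in V$. If $f^*(v\theta)=0$, or if $f^*\eps_u=0$, the $f^*L$-valued form $f^*(\eps_v\cdot u\theta)$ is $d''$-exact.
\end{lemmai}

\begin{proof}
Pull back (\ref{id2}). Under either hypothesis, the first term on the right vanishes.
\end{proof}

This lemma will be played against the following positivity statement. Elements of $\bigwedge^pV^*$ are viewed as constant $(p,0)$-forms on $A$.

\begin{lemmai}\label{pos}
Let $\tZ$ be a smooth connected projective variety of dimension $e\ge1$, let $f:\tZ\to A$ be generically finite onto its image, and let $\ell\in V^*$. If $f^*(\bar\ell\wedge\ell\wedge\ell')$ is $d''$-exact for all $\ell'\in\bigwedge^{e-1}V^*$, then $f^*\ell=0$.
\end{lemmai}

\begin{proof}
By Stokes' theorem, the integral of $f^*(\ell\wedge\ell'\wedge\bar\ell\wedge\bar\ell')$ over $\tZ$ is zero. The holomorphic $e$-form $f^*(\ell\wedge\ell')$ therefore vanishes for all $\ell'$. This forces $f^*\ell$ to vanish wherever $f$ is an immersion.
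\end{proof}

As in \cite{deamp} and \cite{di}, we will use the coboundary
\[
\delta:H^0(D,L\vert_D)\lra H^1(A,\cO_A).
\]
By (\ref{id1}), it sends $\del\theta$ to the class of $-\pi\eps_\del$, which is nonzero. Consequently, {\em if $D$ is integral, $D\cap\del D$ has pure codimension $2$ in $A$ for all $\del\ne0$.}

The next lemma is only needed for nonsimple abelian varieties. Its proof is that of Beauville and Debarre (\cite{bd}, Proposition 1.6), as used for smooth divisors in \cite{deamp}.

\begin{lemmai}\label{prime}
Assume that $\dim\Sing D\le g-5$ and that $\del$ is not tangent to an elliptic curve in $A$. Then $Y=D\cap\del D$ is a prime divisor on $D$. It is invariant under no nonzero abelian subvariety of $A$, and it maps onto $A/C$ for every abelian subvariety $C$ of dimension at least $2$.
\end{lemmai}

\begin{proof}
We have $g\ge4$. The divisor $D$ is a local complete intersection which is smooth in codimension $3$, hence it is locally factorial (\cite{sga2}, XI, 3.14). Moreover, the restriction $\Pic(A)\to\Pic(D)$ is bijective (\cite{laz}, Example 3.1.25). If $Y$ is not prime, we can therefore write $L=M_1\otimes M_2$ and $\del\theta=\sigma_1\sigma_2$, where each $\sigma_i\in H^0(D,M_i\vert_D)$ has a nonzero divisor.

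The obstruction to extending $\sigma_1$ to $A$ is a class $\delta\sigma_1\in H^1(A,M_2^{-1})$, and similarly $\delta\sigma_2\in H^1(A,M_1^{-1})$. If $H^1(A,M^{-1})\ne0$, the Hermitian form of $M$ has at most one positive eigenvalue (\cite{bl}, \S3.4). This cannot hold for both $M_1$ and $M_2$, because $H$ is positive definite and $g\ge3$. So we may assume that $\sigma_2$ extends to a section of $M_2$, with divisor $F\ne0$.

The nonzero class $\delta(\del\theta)=\sigma_2\cdot\delta\sigma_1$ then comes from $H^1(A,\cO_A(-F))$. This group is thus nonzero, so the Hermitian form of $F$ has rank $1$ and $F$ is pulled back from an elliptic curve $A/K$. Since the class of $\eps_\del$ restricts to $0$ on $F$, which contains a coset of $K$, we have $H(\del,V_K)=0$. Hence $\del$ is tangent to the elliptic curve complementary to $K$, a contradiction.

Being an ample divisor in an ample divisor, $Y$ meets every subvariety of $A$ of dimension at least $2$. This gives the last assertion. If $Y$ were invariant under $C\ne0$, its image in $A/C$ would have codimension $2$ and would miss some curve. The inverse image of that curve would have dimension at least $2$ and miss $Y$.
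\end{proof}

\section{The abelian subvarieties $B$ and $B'$}\label{s3}

Theorem \ref{thm1} holds for $c=1$, because the fibers $D_1\cap\del D_1$ of $\psi$ have dimension $g-2$. It holds for $n=1$ by adjunction. {\em From now on, we assume that $c\ge2$, that $n\ge2$, and that the theorem fails for $D_1,\dots,D_c$.} Each $D_k$ is connected and smooth in codimension $1$, hence integral. Let $H_k$ be its Hermitian form, and set
\[
e=\max(g-2c,0)+1.
\]

After a translation, we may take $a_c=0$ and view $a$ as a point of $A^{c-1}$. The existence of a fiber of $\psi$ of dimension at least $e$ is a closed condition on the smooth varieties $X_a$, so it holds for all of them. The Hilbert scheme of $A$ has countably many components. By generic smoothness and resolution of singularities, we therefore obtain
\begin{itemize}
\item a smooth irreducible variety $\G$, an \'etale morphism $a:\G\to A^{c-1}$ such that each $X_{a(\gamma)}$ is smooth of dimension $n$, and a morphism $\gamma\mapsto[\del_\gamma]$ from $\G$ to $\P V$;
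\item a smooth projective morphism $\cZ\to\G$ with connected $e$-dimensional fibers $\tZ_\gamma$, and a morphism $\cZ\to A$ that maps each $\tZ_\gamma$ birationally onto a subvariety $Z_\gamma$ of $X_{a(\gamma)}$,
\end{itemize}
such that {\em $\del_\gamma$ is tangent to $X_{a(\gamma)}$ at every point of $Z_\gamma$.}

Let $B$ be the abelian subvariety generated by $Z_\gamma-Z_\gamma$. It does not depend on $\gamma$, because $H_1(B,\R)$ is the image of $H_1(\tZ_\gamma,\R)$ in $H_1(A,\R)$. A form $\ell\in V^*$ pulls back to $0$ on $\tZ_\gamma$ if and only if it vanishes on $V_B$. Let $B'$ be the smallest abelian subvariety such that $\del_\gamma\in V_{B'}$ for all $\gamma$. We set $b=\dim B\ge1$ and $b'=\dim B'$. We have
\begin{equation}\label{b'}
b'\ge2.
\end{equation}
Indeed, if $[\del_\gamma]=[\del]$ were constant, general translates of the $c$ schemes $D_k\cap\del D_k$, which have codimension $2$, would meet in dimension at least $e>g-2c$. This would contradict Kleiman's theorem.

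\begin{propositioni}\label{orth}
The spaces $V_B$ and $V_{B'}$ are orthogonal for $H_1$. In particular, $b+b'\le g$ and $A$ is not simple.
\end{propositioni}

\begin{proof}
Fix $\gamma\in\G$ and write $\del=\del_\gamma$ and $f:\tZ\to A$ for the map from $\tZ_\gamma$. In this proof, $\theta_j\in H^0(A,L_j)$ denotes the theta function of the translate $D_j+a_j(\gamma)$, and pull-backs of sections by $f$ are understood. We set $\eta_j=H_j(\del,dz)$. The $H_1$-orthogonal of $V_B$ is the tangent space to an abelian subvariety, so it is enough to prove that $f^*\eta_1=0$.

\subsection{Normal vector fields}
Let $\cN$ be the cokernel of $df:T_{\tZ}\to V\otimes\cO_{\tZ}$. Each $d\theta_j:V\otimes\cO_{\tZ}\to f^*L_j$ is surjective, since $X_{a(\gamma)}$ is smooth, and it factors through $\cN$.

For $k<c$ and $u\in V$, let $w_k(u)\in H^0(\tZ,\cN)$ be the first-order deformation of $f$ along the tangent vector to $\G$ that moves $a_k$ in the direction $u$ and fixes the other $a_j$. Define $w_c(u)$ by the relation
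\begin{equation}\label{sum}
u=w_1(u)+\dots+w_c(u)\qquad\text{in }H^0(\tZ,\cN).
\end{equation}
Differentiating the inclusions $Z_\gamma\subset D_j+a_j(\gamma)$ gives
\begin{equation}\label{wk}
d\theta_j(w_k(u))=
\begin{cases}u\theta_j&\text{if }k=j,\\ 0&\text{if }k\ne j\end{cases}
\end{equation}
for $k<c$ and all $j$. The case $k=c$ of (\ref{wk}) then follows from (\ref{sum}).

\subsection{Holomorphic forms}
Set $m=g-e$, so that $m\le2c-1$, and fix a nonzero element $\vol$ of $\bigwedge^gV^*$. Sections $\nu_1,\dots,\nu_m$ of $\cN$ define a holomorphic $e$-form on $\tZ$,
\[
\Phi(\nu_1,\dots,\nu_m):(t_1,\dots,t_e)\longmapsto\vol\bigl(\nu_1,\dots,\nu_m,df(t_1),\dots,df(t_e)\bigr),
\]
which does not depend on the choice of local lifts of the $\nu_i$ to $V\otimes\cO_{\tZ}$. The forms $\Phi(u_1,\dots,u_m)$, with $u_i\in V$, span $f^*\bigwedge^eV^*$. We claim the following.
\begin{itemize}
\item[$(*)$] {\em If $d\theta_j(\nu_1)=u\theta_j$ for some $u\in V$ and $d\theta_j(\nu_i)=0$ for $i\ge2$, then $f^*\eta_j\wedge\Phi(\nu_1,\dots,\nu_m)$ is $d''$-exact. If moreover $u=0$, then $\Phi(\nu_1,\dots,\nu_m)=0$.}
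\end{itemize}
Indeed, the kernel of $d\theta_j$ is a subbundle of $V\otimes\cO_{\tZ}$ of rank $g-1$, with determinant $f^*L_j^{-1}$. It contains the image of $df$ and the local lifts of $\nu_2,\dots,\nu_m$. Their wedge product is a section $\sigma$ of $\omega_{\tZ}\otimes f^*L_j^{-1}$ such that
\[
\Phi(\nu_1,\dots,\nu_m)=u\theta_j\cdot\sigma .
\]
Since $\del\theta_j$ vanishes on $\tZ$, Lemma \ref{exact} shows that $f^*\eta_j\cdot u\theta_j$ is $d''$-exact. As $\sigma$ is holomorphic, $(*)$ follows.

\subsection{The forms $f^*\eta_j$ are proportional}
Set $\lambda_j=H_j(\del,\del)/H_1(\del,\del)$, a positive real number. We claim that
\begin{equation}\label{prop}
f^*\eta_j=\lambda_jf^*\eta_1\qquad\text{for all }j.
\end{equation}
This is clear when the classes of the $D_j$ are proportional. In the remaining case, we have $c=g-2$ and $e=1$. For $\ell\in\del^\perp$, we may write $f^*\ell=\Phi(\del,u_1,\dots,u_c)$ with $u_i\in V$. By (\ref{sum}), this is the sum of the forms
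\[
\Phi\bigl(\del,w_{k_1}(u_1),\dots,w_{k_c}(u_c)\bigr).
\]
We have $d\theta_j(\del)=0$ for all $j$. By (\ref{wk}) and $(*)$, such a term vanishes unless every index occurs among $k_1,\dots,k_c$. Every index then occurs exactly once, so $(*)$ shows that $f^*(\eta_j\wedge\ell)$ is $d''$-exact for {\em all} $j$. The complex conjugate of $\eta_j-\lambda_j\eta_1$ lies in $\del^\perp$. Taking it for $\ell$ and applying Lemma \ref{pos}, we obtain (\ref{prop}).

\subsection{The pigeonhole argument}
For $u_1,\dots,u_m\in V$, relation (\ref{sum}) gives
\[
\Phi(u_1,\dots,u_m)=\sum_{1\le k_1,\dots,k_m\le c}\Phi\bigl(w_{k_1}(u_1),\dots,w_{k_m}(u_m)\bigr).
\]
Since $m<2c$, in each term some index $j\in\{1,\dots,c\}$ occurs at most once among $k_1,\dots,k_m$. By (\ref{wk}) and $(*)$, the product of this term with $f^*\eta_j$ is $d''$-exact. By (\ref{prop}), so is its product with $f^*\eta_1$.

The product of $f^*\eta_1$ with any element of $f^*\bigwedge^eV^*$ is therefore $d''$-exact. Lemma \ref{pos}, applied to $\ell=\bar\eta_1$, gives $f^*\eta_1=0$.
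\end{proof}

\section{The varieties swept out by the $Z_\gamma$}\label{s4}

In this section, we assume $n\ge3$. Then $\dim\Sing D_k\le g-5$, and the forms $H_k$ are proportional, so that $V_B$ and $V_{B'}$ are orthogonal for each of them.

\begin{lemmai}\label{b}
We have $b\ge2$.
\end{lemmai}

\begin{proof}
If $b=1$, each $Z_\gamma$ is a coset of $B$. Then $e=1$, so $2c\ge g$. Since $D_k$ is irreducible and ample, the cosets of $B$ that it contains form a closed subset of codimension at least $2$ in $A/B$. As $2c>\dim A/B$, general translates of these $c$ subsets have no common point. This is a contradiction.
\end{proof}

There are only countably many abelian subvarieties in $A$. We may thus choose $\gamma_0\in\G$ such that $B'$ is the smallest abelian subvariety tangent to $\del=\del_{\gamma_0}$. A subvariety to which $\del$ is generically tangent is then invariant under $B'$. Let $\G_0$ be an irreducible component of the fiber of $\G\to\P V_{B'}$ at $[\del]$. We have
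\begin{equation}\label{g0}
\dim\G_0\ge(c-1)g-(b'-1).
\end{equation}
By (\ref{b'}), Lemma \ref{prime} applies to $Y_k=D_k\cap\del D_k$. Let $S_k\subset Y_k$ be the closure of the union of the varieties $Z_\gamma-a_k(\gamma)$, for $\gamma\in\G_0$. It is irreducible.

We now count pairs of points on the $Z_\gamma$. Let $\cT$ be the restriction of $\cZ\times_\G\cZ$ to $\G_0$, an irreducible variety of dimension $\dim\G_0+2e$. A point of $\cT$ determines $\gamma\in\G_0$ and two points $x$ and $x'$ of $Z_\gamma$. We set
\[
y_k=x-a_k(\gamma)\in S_k\qquad\text{and}\qquad\beta=x'-x\in B.
\]
Let $\Delta\subset B$ be the closure of the image of $\beta$; it generates $B$. Let $G_k\subset A\times\Delta$ be the closure of the image of $(y_k,\beta)$, and let $\kappa_k$ be its codimension.

The point $(y_1,\dots,y_c,\beta)$ determines $a(\gamma)$, $x$, and $x'$, so $\cT$ maps generically finitely into $G_1\times_\Delta\dots\times_\Delta G_c$. A general fiber of $G_k\to\Delta$ has dimension $g-\kappa_k$, hence
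\[
\dim\G_0+2e\le\dim\Delta+\sum_{k=1}^c(g-\kappa_k).
\]
Together with (\ref{g0}) and Proposition \ref{orth}, this gives
\begin{equation}\label{count}
\sum_{k=1}^c\kappa_k\le g+b+b'-1-2e\le2g-1-2e.
\end{equation}

\begin{lemmai}\label{kappa}
We have $\kappa_k\ge3$ for all $k$. If $\kappa_k=3$, the variety $S_k$ has codimension $3$ in $A$ and is invariant under $B$.
\end{lemmai}

\begin{proof}
We drop the index $k$; in particular, $\theta$ is the theta function of $D=D_k$. The fiber of $G$ at $\beta\in\Delta$ is contained in $S\cap(S-\beta)$. Hence $\kappa$ is at least the codimension of $S$. If they are equal, $S$ is invariant under a general $\beta\in\Delta$, hence under $B$. The only subvariety of $Y$ of codimension $2$ in $A$ is $Y$ itself, which is not invariant under $B$ by Lemma \ref{prime}. It thus remains to exclude the case where $S=Y$ and $\kappa=3$.

Let $Y^\circ$ be the set of smooth points $y$ of the scheme $Y$ whose conormal space $N_y\subset V^*$, of dimension $2$, has the following properties:
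\begin{itemize}
\item[(i)] no nonzero element of $N_y$ vanishes on $V_B$;
\item[(ii)] no nonzero element of $N_y$ vanishes on $V_{B'}$;
\item[(iii)] $N_y\not\subset\del^\perp$.
\end{itemize}
This set is open and dense in $Y$. Indeed, since $b\ge2$ and $b'\ge2$, Lemma \ref{prime} shows that $Y$ maps onto $A/B$ and $A/B'$, which gives (i) and (ii) by generic smoothness. It also shows that $Y$ is not invariant under $B'$, which gives (iii). For $y\in Y^\circ$, the differential $d\theta(y)$ spans a line in $N_y\cap\del^\perp$.

Take $\gamma\in\G_0$ general, set $W=Z_\gamma-a_k(\gamma)$, and let $f:\tZ\to W$ be the map from $\tZ_\gamma$. Since $S=Y$, the set $W^\circ=W\cap Y^\circ$ is dense in $W$. Since $\kappa=3$, for general $y,y'\in W^\circ$ the intersection $Y\cap(Y+y-y')$ has dimension at least $g-3$ at $y$. Therefore $N_y\cap N_{y'}\ne0$. The $N_y$, for $y\in W^\circ$, thus define an irreducible family of pairwise incident projective lines. Such lines are concurrent or coplanar.

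If they are concurrent, a fixed nonzero form lies in all these $N_y$. It pulls back to $0$ on $\tZ$, hence vanishes on $V_B$. This contradicts (i).

If they are coplanar, the $N_y$ lie in a $3$-dimensional subspace $\Pi$ of $V^*$. By (iii), the space $\Pi\cap\del^\perp$ has dimension $2$. Let $(\ell_1,\ell_2)$ be a basis for it. Along $\tZ$, we have
\[
d\theta=s_1\ell_1+s_2\ell_2,\qquad s_1,s_2\in H^0(\tZ,f^*L).
\]
The sections $s_1$ and $s_2$ have no common zero, because $D$ is smooth along $W$. Since $d\theta\circ df=0$, there is a section $\sigma$ of $\Omega_{\tZ}\otimes f^*L^{-1}$ such that
\[
f^*\ell_1=-s_2\sigma\qquad\text{and}\qquad f^*\ell_2=s_1\sigma.
\]
If $\sigma$ were zero, $\ell_1$ and $\ell_2$ would vanish on $V_B$, and so would $d\theta(y)$, contradicting (i). So $\sigma\ne0$.

Let $u\in V_{B'}$ and set $\ell=\ell_1(u)\ell_2-\ell_2(u)\ell_1$, so that $f^*\ell=u\theta\cdot\sigma$. Proposition \ref{orth} gives $f^*\eps_u=0$. By Lemma \ref{exact}, the form $f^*(\eps_v\wedge\ell)$ is then $d''$-exact for every $v\in V$. Choosing $v$ such that $\eps_v=\bar\ell$, we deduce from Lemma \ref{pos} that $f^*\ell=0$. Hence $u\theta$ vanishes on $W$. This holds for all $u\in V_{B'}$ and contradicts (ii).
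\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{s5}

We derive a contradiction from the assumptions made in \S\ref{s3}.

\subsection{Case 1: $n=2$}
Fix $\gamma\in\G$, and consider the curve $Z=Z_\gamma$ on the smooth surface $X=X_{a(\gamma)}$. By (\ref{b'}) and Proposition \ref{orth}, we have $\dim A/B\ge2$. Let $M$ be the pull-back to $A$ of an ample class on $A/B$. Then $M\vert_X$ has self-intersection $M^2\cdot D_1\cdots D_c>0$, whereas $M\cdot Z=0$. The Hodge index theorem gives $Z^2<0$.

On the other hand, $\del_\gamma$ is a section of $T_X\vert_Z$, hence defines a section of $\cO_Z(Z)$. This section is nonzero, because $\del_\gamma\notin V_B$ by Proposition \ref{orth}. Thus $Z^2\ge0$, a contradiction.

\subsection{Case 2: $n\ge3$}
We use the notation of \S\ref{s4}. Since $e\ge g-2c+1$, inequality (\ref{count}) gives $\sum\kappa_k\le4c-3$. By Lemma \ref{kappa}, at least three of the $\kappa_k$ are equal to $3$. The corresponding varieties, say $S_1$, $S_2$, and $S_3$, have codimension $3$ and are invariant under $B$. Since $e\ge1$, the same inequality gives $3c\le2g-3$, that is,
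\begin{equation}\label{g}
g\le3n-3.
\end{equation}

We first bound $n$ by producing singular points of $D_k$, for $k\le3$. Let $C$ be an abelian subvariety that leaves $S_k$ invariant. Along a general coset of $C$ in $S_k$, the conormal space to $S_k$ is a fixed $3$-dimensional subspace of $V^*$. The differential of the theta function of $D_k$ takes its values in the intersection of this subspace with $\del^\perp$, say of dimension $r$. On the coset, it is therefore given by $r$ sections of an ample line bundle. If $r\le\dim C$, their common zero locus has dimension at least $\dim C-r$. Letting the coset vary, we get $\dim\Sing D_k\ge g-3-r$. As $\dim\Sing D_k\le g-n-2$, this implies $n\le r+1$. There are two possibilities.
\begin{itemize}
\item If $\del$ is not generically tangent to $S_k$, we have $r=2$. Taking $C=B$, which is allowed by Lemma \ref{b}, we get $n\le3$.
\item If $\del$ is generically tangent to $S_k$, this variety is invariant under $C=B+B'$, which has dimension $b+b'\ge4$. Here $r=3$, and we get $n\le4$.
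\end{itemize}
In particular, $g\le9$ by (\ref{g}).

Now let $C$ be an abelian subvariety that leaves $S_1$, $S_2$, and $S_3$ invariant. A dimension count in $A/C$ shows that the triples $(a_1,a_2,a_3)$ for which the $S_k+a_k$ have a common point form a closed subset of $A^3$ of codimension at least $9-\dim A/C$. This subset contains the triples $(a_k(\gamma)+t)_{k\le3}$, for $\gamma\in\G_0$ and $t\in A$. By (\ref{g0}), its codimension is therefore at most $b'-1$. Hence
\begin{equation}\label{last}
9\le\dim A/C+b'-1.
\end{equation}
For $C=B$, this gives $9\le2(g-b)-1\le2g-5$, so $g\ge7$. By (\ref{g}), we must have $n=4$. The second possibility above then holds for all three varieties $S_k$, and we may take $C=B+B'$ in (\ref{last}). We obtain $9\le g-b-1$, which is incompatible with $g\le9$. This completes the proof of Theorem \ref{thm1}.\qed

\end{document}
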